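# Hopf Bundles on Projective Stiefel Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1986, Antoniano, Gitler, Ucci and Zvengrowski decided which real projective Stiefel manifolds are parallelizable, with the single exception of the 60-dimensional manifold $X_{12,8}$. We show that $X_{12,8}$ is not stably parallelizable. More generally, we determine the order of the Hopf line bundle in the real K-theory of every projective Stiefel manifold, and of every quotient of a Stiefel manifold by a change of signs. This also settles the last open case of the parallelizability problem for partially oriented flag manifolds.

The proof uses the Tate cohomology of the representation ring of an isotropy group to control the information that is lost under complexification.

**Contents.** Introduction · 1 Statement of the results · 2 From real K-theory to representation rings · 3 Representation rings · 4 Tate cohomology · 5 Translation

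## Introduction

Let $V_{n,r}$ be the Stiefel manifold of orthonormal $r$-frames in $\mathbb R^n$, with $1\le r<n$. Identifying each frame with its negative gives the projective Stiefel manifold $X_{n,r}$, and the double cover defines a real line bundle $\xi$, the Hopf bundle. This paper answers the following question:

> Which multiples of $\xi$ are stably trivial?

The tangent bundle of $X_{n,r}$ is stably equivalent to $nr\,\xi$ [Lam], so the question contains the problem of stable parallelizability.

Two bounds for the order of $\xi-1$ in $KO(X_{n,r})$ are classical. As $\xi$ is pulled back from $\mathbb RP^{n-1}$, the order divides $2^{\varphi(n-1)}$, where $\varphi(n-1)$ counts the integers $0<i<n$ congruent to $0,1,2$ or $4$ modulo $8$ [Ad]. As $n\xi$ has $r$ independent sections, it also divides $2^{j-1}\binom nj$ for all $j>n-r$ [At].

Lower bounds have come from complex K-theory. The order of the complexification was found by Antoniano, Gitler, Ucci and Zvengrowski [AGUZ] and by Barufatti and Hacon [BH]. It determines the real order up to a factor of two. Sankaran and Zvengrowski showed that the two orders agree if $n\equiv0,\pm1 \pmod 8$, and also in an upper range beginning near $r=n/2$ [SZ99].

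The remaining factor of two matters. By [AGUZ], $X_{n,r}$ is parallelizable if $n\in\{2,4,8\}$, if $r=n-1$, if $r=n-2$ is even, or if $(n,r)=(16,8)$. No other $X_{n,r}$ is stably parallelizable, except possibly $X_{12,8}$. There the tangent bundle is stably $96\,\xi$, and the real order is either $32$ or $64$. This case has remained open; see the survey [Sa].

We show that the two classical bounds together are always sharp.

**Theorem.** *The order of $\xi-1$ in $KO(X_{n,r})$ is the greatest common divisor of $2^{\varphi(n-1)}$ and the numbers $2^{j-1}\binom nj$ with $n-r<j\le n$. In particular, $X_{12,8}$ is not stably parallelizable.*

The same formula, suitably written, holds when only some vectors of the frame change sign. It then covers the one partially oriented flag manifold, of dimension 30, that was left undecided in [SZ97].

**Theorem.** *The manifold $O(10)/(SO(6)\times O(1)\times O(1))$ is not stably parallelizable.*

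The idea of the proof comes from Zibrowius's work on Witt groups of flag varieties [Z1, Z2], which builds on a lemma of Bousfield [Bo]. There, the difference between the real and the complex theory of $G/H$ is expressed as Tate cohomology. This is computed for the representation ring $R(H)$ from a basis permuted by the duality, and is then followed through the quotient by a regular sequence. Hemmert [He] extended the computations to further flag varieties. González-Álvaro and Zibrowius [GZ] used the method to study the image of $RO(H)\to KO(G/H)$. We use it to study the kernel.

Our isotropy groups are disconnected and may have small rank, so the generators of $R(G)$ are far from being a regular sequence in $R(H)$. We therefore realize the partial quotients of $R(H)$ by module spectra. Tate cohomology controls the quotient by a regular subsequence, and we show that all but at most two of the other generators can be discarded.

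The papers [AGUZ] and [BH] describe whole complex K-rings. We make no attempt to describe the whole real K-ring. On the other hand, our argument does not depend on their computations.

## 1 Statement of the results

### 1.1 An order theorem

Fix integers $k,p\ge1$ and $q\ge0$, and put $n=k+p+q$. Let
$$Y=Y(k,p,q)$$
be the quotient of $V_{n,p+q}$ by the involution that reverses the first $p$ vectors of a frame. Thus $X_{n,r}=Y(n-r,r,0)$, and the flag manifold of the introduction is $Y(6,2,2)$. Let $\xi$ be the line bundle of the double cover, and let $y=\xi-1$.

Write $\nu$ for the $2$-adic valuation, and put
$$b=\min\Big\{\,j-1+\nu\tbinom{k+p}{j}\ \Big|\ k<j\le k+p\,\Big\},\qquad d=\Big\lfloor\frac{n-1}2\Big\rfloor .$$
We have $\varphi(n-1)=d$ if $n\equiv0,\pm1\pmod 8$, and $\varphi(n-1)=d+1$ otherwise.

**1.1 Order Theorem.** *The order of $y$ in $KO(Y)$ is $2^{\min(b,\varphi(n-1))}$. The order of its complexification is $2^{\min(b,d)}$.*

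For $q=0$, the second assertion is the known one. Since $b\ge k$, the first implies that for $2r\le n$ the Hopf bundle has the same order on $X_{n,r}$ as on $\mathbb RP^{n-1}$.

### 1.2 A classification

**1.2 Theorem.** *The manifold $Y(k,p,q)$ is stably parallelizable if and only if one of the following holds:*

- $k=1$;
- $k=2$ *and $p$ is even;*
- $q=0$ *and* $n\in\{4,8\}$;
- $(k,p,q)$ *is one of* $(8,8,0)$, $(6,2,1)$, $(4,4,1)$, $(4,4,2)$.

Table 1 shows the two formerly undecided manifolds, each below a stably parallelizable relative. Both have a stably trivial complexified tangent bundle.

| $Y$ | dimension | reduced tangent class | order of $y$ in $K$ | order of $y$ in $KO$ |
|---|---|---|---|---|
| $X_{16,8}$ | 92 | $128y$ | 128 | 128 |
| $X_{12,8}$ | 60 | $96y$ | 32 | 64 |
| $Y(6,2,1)$ | 21 | $16y$ | 16 | 16 |
| $Y(6,2,2)$ | 30 | $16y$ | 16 | 32 |

*Table 1. Some values given by Theorem 1.1.*

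## 2 From real K-theory to representation rings

In this section, $G$ is a simply connected compact Lie group and $H$ is a closed subgroup, not necessarily connected. We give a necessary condition for a real homogeneous bundle over $G/H$ to be stably trivial.

### 2.1 A kernel theorem

Let $R(H)$ be the complex representation ring, with duality $*$. We regard the groups $RO(H)$ and $RSp(H)$ of real and quaternionic classes as subgroups of $R(H)$. Both contain the image of $1+*$. By rank we always mean complex virtual dimension.

The Tate cohomology ring
$$h^+(R(H))=\frac{\ker(1-*)}{\operatorname{im}(1+*)}$$
has the self-dual irreducible representations as an $\mathbb F_2$-basis. Each of these is either real or quaternionic, and not both. Hence
$$h^+(R(H))=W^0(H)\oplus W^2(H),$$
where $W^0(H)=RO(H)/\operatorname{im}(1+*)$ and $W^2(H)=RSp(H)/\operatorname{im}(1+*)$ are the Witt groups of representations; compare [Z2, Theorem 2.2]. We read the superscripts modulo four.

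We use the same symbol for a class in $R(G)$ and its restriction to $H$. Let $\mathfrak a\subset R(H)$ be the ideal generated by the rank zero classes of $R(G)$. Write $\alpha$ for the maps $RO(H)\to KO(G/H)$ and $R(H)\to K(G/H)$ that form associated bundles.

Suppose that $R(G)$ is a polynomial ring on classes of rank zero, namely on real classes $x_1,\dots,x_t$ together with one of the following:

- **(Q1)** one quaternionic class $f$;
- **(Q2)** two quaternionic classes $f$ and $f'$;
- **(C)** two classes $f$ and $f'=f^*$.

In case (Q1), all mentions of $f'$ are to be ignored. A **spinor relation** is an element of $RO(H)$ of the following form:
$$\begin{aligned}
&uf+u'f' &&\text{with } u,u'\in RSp(H) &&\text{in cases (Q1) and (Q2)},\\
&uf+u^*f^* &&\text{with } u\in R(H) &&\text{in case (C)}.
\end{aligned}$$
We call $u$ and $u'$ its coefficients.

**2.1 Kernel Theorem.** *Let $1\le m\le t$, and assume the following.*

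*(a) The sequence $x_1,\dots,x_m$ is regular in $R(H)$, and $x_1,\dots,x_{m-1}$ is regular in $h^+(R(H))$. In case (Q2), moreover, $x_m$ acts injectively on $W^2(H)/(x_1,\dots,x_{m-1})$.*

*(b) For $j>m$, the class $x_j\in RO(H)$ is the sum of an $RO(H)$-linear combination of $x_1,\dots,x_m$ and a spinor relation, with all coefficients of even rank.*

*Let $v\in RO(H)$ satisfy $\alpha(v)=0$ in $KO(G/H)$. Then, in $R(H)/(x_1,\dots,x_m)$, some odd multiple of $v$ equals a spinor relation, up to a multiple of $ff^*$ in case (C).*

The proof is given in Section 2.3.

### 2.2 K-theory of homogeneous spaces

We first recall the facts that we use. By Segal [Se], $R(H)$ is a finite module over $R(G)$, and $\mathfrak a$ contains a power of the augmentation ideal of $R(H)$.

Let $KO_H$ and $KU_H$ be the fixed point spectra of $H$-equivariant real and complex K-theory. They are commutative ring spectra, and $KU_H\simeq KO_H\otimes_{KO}KU$ [MNN, §9]. The coefficients $\pi_*KO_H$ are a sum of copies of $\pi_*KO$, $\pi_*KSp$ and $\pi_*KU$, one for each irreducible real representation [AS, §8]. In particular,
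$$\pi_0KO_H=RO(H),\qquad \pi_4KO_H=RSp(H),\qquad \pi_{4i-1}KO_H=0 .$$

For a $KO$-module $M$, put $K_j(M)=\pi_j(M\otimes_{KO}KU)$. There is a Bott exact sequence
$$\cdots\to\pi_{j-1}M\xrightarrow{\ \eta\ }\pi_jM\xrightarrow{\ \mathsf c\ }K_j(M)\xrightarrow{\ \mathsf r\beta^{-1}\ }\pi_{j-2}M\xrightarrow{\ \eta\ }\cdots,$$
where $\mathsf c$ is complexification, $\mathsf r$ is realification and $\beta$ is the Bott element. Since $\eta^3=0$, the module $M$ vanishes if $K_*(M)$ does. For the same reason, its homotopy groups are finitely generated if the groups $K_j(M)$ are.

**2.2 Hodgkin's Theorem** ([Ho], [Mc]; for the formulation with spectra see [MNN, §8]). *The canonical map from $KU_H\otimes_{KU_G}KU$ to the function spectrum $KU^{G/H}$ is an equivalence. There is a multiplicative spectral sequence*
$$\operatorname{Tor}^{R(G)}_*(R(H),\mathbb Z)\Longrightarrow K^*(G/H)$$
*whose edge map is induced by $\alpha$.*

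By the Bott sequence, the commutative $KO_H$-algebra
$$F:=KO_H\otimes_{KO_G}KO$$
is therefore equivalent to $KO^{G/H}$. Its unit induces $\alpha$ on $\pi_0$.

The complex counterpart of the Kernel Theorem is an argument of Roux [Ro].

**2.3 Proposition.** *Suppose that $\mathfrak a$ is generated by a regular sequence and at most two further elements. Then every $v\in R(H)$ with $\alpha(v)=0$ in $K(G/H)$ has an odd multiple in $\mathfrak a$.*

*Proof.* Localize at the maximal ideal of classes of even rank. Over a local ring, the Koszul algebra of any generating set of $\mathfrak a$ is the tensor product of the Koszul algebra of a minimal generating set with an exterior algebra on cycles of degree one. By hypothesis, the minimal Koszul algebra has no homology above degree two. So the localized Tor algebra is generated in degrees at most two.

The $j$-th differential of the spectral sequence lowers this degree by $j$, and it vanishes for even $j$ by parity. Hence all differentials vanish. It follows that $wv\in\mathfrak a$ for some $w$ of odd rank. Modulo $\mathfrak a$, the element $w$ is an odd integer plus a nilpotent, so it divides an odd integer. ∎

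### 2.3 Koszul modules

We now assume the hypotheses of Theorem 2.1. Write $M/x$ for the cone of multiplication by $x$ on a module $M$. Put
$$M_j=KO_H/(x_1,\dots,x_j),\qquad M=M_m .$$
By (a), we have $K_1(M_j)=0$ and $K_0(M_j)=R(H)/(x_1,\dots,x_j)$ for $j\le m$.

The first lemma is where Tate cohomology enters. It is modelled on [Z2, §4.3] and [He, §1.2].

**2.4 Lemma.** *The maps $RO(H)\to\pi_0M$ and $RSp(H)\to\pi_4M$ are surjective. In case (Q2), $\pi_{-1}M=0$.*

*Proof.* We show by induction that, for $j<m$ and all $i$,
$$\pi_{4i-1}M_j=0,\qquad \pi_{4i}M_j/\operatorname{im}\mathsf r=W^{2i}(H)/(x_1,\dots,x_j).\tag{1}$$
This holds for $j=0$. Suppose that it holds for some $j<m$, and put $x=x_{j+1}$. The cofibre sequence gives
$$\pi_{4i}M_{j+1}=\pi_{4i}M_j/x,\qquad \pi_{4i-1}M_{j+1}=\ker\big(x\mid\pi_{4i-2}M_j\big).$$
Since $K_0(M_j)\to K_0(M_{j+1})$ is onto, the first equation gives the second half of (1) for $j+1$.

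Since $K_1(M_j)=0$, the Bott sequence yields an exact sequence
$$0\to \pi_{4i-4}M_j/\operatorname{im}\mathsf r\xrightarrow{\ \eta^2\ }\pi_{4i-2}M_j\xrightarrow{\ \mathsf c\ }K_{4i-2}(M_j).$$
As $x$ is injective on the last term, we obtain
$$\pi_{4i-1}M_{j+1}=\ker\big(x\mid W^{2i-2}(H)/(x_1,\dots,x_j)\big).$$
By (a), this vanishes for all $i$ if $j+1<m$. In case (Q2) it also vanishes for $j+1=m$ and $i=0$. The maps $\pi_{4i}M_j\to\pi_{4i}M_{j+1}$ are onto at every step, including the last. ∎

Next we divide by the generators $f$ and $f'$.

**2.5 Lemma.** *The augmentation factors as $KO_G\to N\to KO$, where $N$ is a finite $KO_G$-module with the following properties.*

*(i) We have $K_1(N)=0$, and the first map identifies $K_0(N)$ with $R(G)/(f,f')$.*

*(ii) If $v$ lies in the kernel of $\pi_0M\to\pi_0(M\otimes_{KO_G}N)$, then $\mathsf c(v)$ is the class of a spinor relation, up to a multiple of $ff^*$ in case (C).*

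*Proof.* In cases (Q1) and (Q2), regard $f$ and $f'$ as elements of $\pi_4KO_G$, and let $N=KO_G/(f,f')$. The augmentation extends over each of the cones because $f$ and $f'$ have rank zero. We multiply these extensions. Property (i) is clear.

The kernel of $\pi_0M\to\pi_0(M/f)$ is $f\pi_{-4}M$. In case (Q2), the map $\pi_{-4}M\to\pi_{-4}(M/f)$ is onto because $\pi_{-9}M=0$. So the kernel in (ii) is $f\pi_{-4}M+f'\pi_{-4}M$, and Lemma 2.4 gives the claim.

In case (C), let $C$ be the cone of the $KO_G$-linear map
$$\rho\colon KU_G\to KO_G,\qquad u\mapsto\mathsf r(fu).$$
Identify $KU_G\otimes_{KO}KU$ with $KU_G\times KU_G$ by $u\otimes1\mapsto(u,u^*)$. Then the complexification of $\rho$ is $(u,u')\mapsto fu+f^*u'$. Hence $K_0(C)=R(G)/(f,f^*)$, while $K_{-1}(C)$ is free of rank one on the syzygy $(f^*\beta^{-1},-f\beta^{-1})$.

This syzygy is the image of $f^*\beta^{-1}\in\pi_{-2}KU_G$. As $ff^*$ is real and $\pi_{-2}KO=0$, we have
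$$\rho(f^*\beta^{-1})=ff^*\,\mathsf r(\beta^{-1})=0.$$
So $f^*\beta^{-1}$ lifts to an element $\sigma\in\pi_{-1}C$. Let $N$ be the cone of $\sigma\colon\Sigma^{-1}KO_G\to C$. Then (i) holds. The augmentation extends over $C$ because $f$ has rank zero, and over $N$ because $\pi_{-1}KO=0$.

The kernel of $\pi_0M\to\pi_0(M\otimes C)$ is $\mathsf r(fK_0(M))$. The kernel of $\pi_0(M\otimes C)\to\pi_0(M\otimes N)$ is $\sigma\cdot\pi_1M$, which equals $\eta\sigma\cdot\pi_0M$ because $K_1(M)=0$. Since $\pi_{-1}KU_G=0$, the element $\eta\sigma$ is the image of some $w\in RO(G)$. So the kernel in (ii) is
$$\mathsf r(fK_0(M))+w\,\pi_0M .$$

The class $w$ vanishes in $\pi_0N$. By (i), we may write $w=uf+u'f^*$ in $R(G)$. As in [Z2, Lemma 4.9], self-duality of $w$ gives $(u-u'^*)f=(u^*-u')f^*$, so $f$ divides $u'-u^*$. Thus $w$ is $uf+u^*f^*$ plus a multiple of $ff^*$. This form is preserved under multiplication by real classes, and (ii) follows. ∎

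Put $E=M\otimes_{KO_G}N$. Extend the augmentation over each cone $KO_G/x_j$. The product of all our extensions is a map
$$N\otimes KO_G/x_1\otimes\dots\otimes KO_G/x_t\longrightarrow KO .$$
It induces an isomorphism on $K_*$, so it is an equivalence. Now extend scalars to $KO_H$, and write $C_j=KO_H/x_j$. We obtain maps $g\colon E\to F$ and $g_j\colon C_j\to F$, all extending the unit of $F$, whose product is an equivalence
$$\mu\colon E\otimes C_{m+1}\otimes\dots\otimes C_t\xrightarrow{\ \simeq\ }F .$$
The last lemma discards the factors $C_j$.

**2.6 Lemma.** *The kernel of $g\colon\pi_0E\to\pi_0F$ is finite of odd order.*

*Proof.* For a $KO_H$-module $L$, write $\bar L=L\otimes_{KO_H}KU$, formed by means of the augmentation. As $x_j$ has rank zero, $\pi_*\bar C_j$ is free over $\pi_*KU$ on $1$ and a class $\epsilon_j$ of degree one.

Consider the map $\delta\colon D\to KO_H$, where $D$ is a direct sum and the components of $\delta$ are $x_1,\dots,x_m$ together with $f,f'$, or together with $\rho$ in case (C). Let $E_1$ be its cone. The map $KO_H\to E$ factors through $E_1$.

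For $j>m$, hypothesis (b) lifts $x_j$ through $\delta$. This gives a map $e_j\colon C_j\to E_1\to E$ under $KO_H$. Since $\bar\delta$ is zero on homotopy groups, $\pi_1\bar E_1\cong\pi_0\bar D$. The image of $\epsilon_j$ in this group is given by the ranks of the coefficients in (b). These are even, so $\bar e_j(\epsilon_j)$ is divisible by two.

The difference $g_j-ge_j$ vanishes on $KO_H$. It therefore factors through the top cell of $C_j$, by an element $u_j\in\pi_1F$. In $\pi_1\bar F$ we have $u_j\equiv\bar g_j(\epsilon_j)$ modulo two. Multiply $g$ with the maps $(1,u_j)$ to obtain
$$\Phi\colon E\otimes\bigotimes_{j>m}(KO_H\oplus\Sigma KO_H)\longrightarrow F .$$
Under the evident identification of their sources, $\bar\Phi$ and $\bar\mu$ agree modulo two on homotopy groups. These groups are finitely generated, so $\bar\Phi$ is a $2$-local equivalence. Thus the cone $Q$ of $\Phi$ satisfies $\bar Q/2=0$.

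We deduce that $Q/2=0$. The group $G$ is a finite free $H$-complex, so the $KU_H$-module $KU^{G/H}$ is built from finitely many shifts of $KU$. Hence $(Q/2)\otimes_{KO_H}KU^{G/H}=0$. By Theorem 2.2, $KU^{G/H}$ is the iterated cone $KU_H/(x_1,\dots,x_t,f,f')$. Therefore
$$\big((Q/2)\otimes_{KO}KU\big)\big/(x_1,\dots,x_t,f,f')=0.\tag{2}$$

By (b), the classes $x_1,\dots,x_m,f,f'$ generate $\mathfrak a$. Inverting any one of them annihilates the complexifications of both $E$ and $F$. So $\mathfrak a$ acts locally nilpotently on $K_*(E)$, on $K_*(Q/2)$, and on the homotopy of all intermediate cones in (2). An element that acts both invertibly and locally nilpotently can only act on zero. Removing the cones in (2) one at a time, we find $K_*(Q/2)=0$, and so $Q/2=0$.

It follows that the kernel of $\pi_0\Phi$ is $2$-divisible. The groups $K_j(E)$ are finitely generated over $R(H)$ and killed by a power of $\mathfrak a$, so they are finitely generated abelian groups. The same then holds for the homotopy groups of $E$. Thus the kernel of $\pi_0\Phi$ is finite of odd order. Finally, $g$ is the restriction of $\Phi$ to a direct summand. ∎

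*Proof of Theorem 2.1.* The map $\alpha$ factors as $RO(H)\to\pi_0M\to\pi_0E\to\pi_0F$. By Lemma 2.6, an odd multiple of $v$ vanishes in $\pi_0E$. Now apply Lemma 2.5(ii). ∎

## 3 Representation rings

In this section, we write $Y$ as a homogeneous space and describe the restriction map between the two representation rings. As a first consequence, we obtain the complex lower bound.

### 3.1 The spin group and the isotropy group

Let $n\ge3$. We have $Y=G/H$, where $G=\mathrm{Spin}(n)$ and $H$ is the preimage of
$$\{\operatorname{diag}(\varepsilon I_p,I_q,g)\mid \varepsilon=\pm1,\ g\in O(k),\ \varepsilon^p\det g=1\}.$$
The Hopf bundle is associated with the character $\varepsilon$, which we also call $\xi$. We write $R=R(H)$, and $\mathbb Z[\xi]$ for the subring generated by $\xi$. Note that $y^2=-2y$. It is convenient to use this description to define $Y(0,p,q)$ as well, for even $p$ and $q\ge1$.

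For a rotation with eigenvalues $\lambda_i^{\pm1}$, and one further eigenvalue $1$ in odd dimensions, consider the $j$-th elementary symmetric function of the numbers $\lambda_i+\lambda_i^{-1}-2$. Let $x_j\in R(G)$ be the class with this character. It is $\Lambda^j\mathbb C^n$ plus an integral combination of lower exterior powers, so it is real.

The irreducible spin representations of $G$ have dimension $2^d$. Let $f$, and for even $n$ also $f'$, be these representations minus $2^d$. Then [BtD, VI.6]
$$R(G)=\mathbb Z[x_1,\dots,x_{d-1},f,f'] .$$
We are in case (Q1) for $n\equiv3,5$, in case (Q2) for $n\equiv4$, and in case (C) for $n\equiv2,6\pmod 8$.

Put
$$m=\lfloor k/2\rfloor,\qquad l=\lfloor(k+p)/2\rfloor .$$

**3.1 Lemma.** *The number $b$ is the least of the numbers $2i-1+\nu\binom li$ with $m<i\le l$, together with $2m+\nu\binom lm$ if $k$ is even and $p$ is odd.*

*Proof.* The binomial coefficients $\binom{2l}{2i}$, $\binom{2l+1}{2i}$ and $\binom{2l+1}{2i+1}$ all have valuation $\nu\binom li$, whereas $\binom{2l}{2i-1}$ has valuation $1+\nu(i)+\nu\binom li$. Substitute these into the definition of $b$. ∎

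It will suffice to treat three types of parameters.

- **Type I:** $k\equiv p\pmod2$, $q=0$ and $p\ge3$.
- **Type II:** $k\equiv p\pmod2$ and $q\ge1$. Here $k=0$ is allowed.
- **Type III:** $k\ge2$ is even and $p$ is odd.

In all of them $m\le d-1$, except that $m=d$ in type III with $p+q\le2$. Put
$$m'=\min(m,d-1),\qquad A=R/(x_1,\dots,x_{m'}).$$

### 3.2 Types I and II

Here $k+p=2l$. Let $z\in G$ be the Clifford product of the $2l$ standard basis vectors of $\mathbb R^p\oplus\mathbb R^k$. It is central in $H$, we have $z^2=(-1)^l$, and $H=\langle z\rangle\cdot\mathrm{Spin}(k)$. For $k\le1$ we read $\mathrm{Spin}(k)$ as $\{\pm1\}$.

Each irreducible representation of $\mathrm{Spin}(k)$ has two extensions to $H$, which differ by $\xi$. We choose the one in which $z$ acts trivially if $-1$ does, and by $(\sqrt{-1})^l$ otherwise. Let $\pi_1,\dots,\pi_m\in R$ be the analogues for $SO(k)$ of the classes $x_j$. Let $s$ be the spin representation of dimension $2^m$. If $k>0$ is even, it is a sum $s=a+a'$ of two half-spin representations. Computing characters gives
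$$s^2=\xi^l\sum_{j=0}^m4^{m-j}\pi_j,\qquad aa'=\xi^l\sum_{j=0}^{m-1}4^{m-1-j}\pi_j.\tag{3}$$

**3.2 Proposition.** *In types I and II, the following hold.*

*(i) The subring $\mathbb Z[\xi][x_1,\dots,x_m]$ is a polynomial ring over $\mathbb Z[\xi]$. The ring $R$ is free over it on $1,s,a,as$ if $k>0$ is even, and on $1,s$ otherwise.*

*(ii) For $j>m$, we have $x_j=yP_j(x_1,\dots,x_m)$ for an integral polynomial $P_j$ with $P_j(0)\in2^b\mathbb Z$.*

*(iii) In $A$ we have $s^2=4^m+\kappa y$ for an integer $\kappa$. If $m\ge1$, then $2^{2m-1}$ divides $\kappa$.*

*(iv) With a suitable labelling of the half-spin representations of $G$,*
$$\begin{aligned}
f&=2^{d-m}(s-2^m),& f'&=\xi f+2^dy&&\text{in type I},\\
f&=2^{d-m-1}(1+\xi)s-2^d,& f'&=f&&\text{in type II}.
\end{aligned}$$

*Proof.* The description of $R(\mathrm{Spin}(k))$ and (3) give (i) with the $\pi_j$ in place of the $x_j$.

An element of $H$ acts on $\mathbb R^{2l}$ with eigenvalues $\xi\lambda_i^{\pm1}$, where $\lambda_i=1$ for $i>m$. The $x_j$ are the elementary symmetric functions of the numbers $\omega_i=\xi(\lambda_i+\lambda_i^{-1})-2$. Since $\lambda_i+\lambda_i^{-1}-2=\xi\omega_i+2y$, we get
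$$\sum_{j=0}^m\pi_jT^j=\sum_{i=0}^l x_i\,(\xi T)^i(1+2yT)^{l-i}.\tag{4}$$
For $j\le m$, this is a triangular change of variables with units on the diagonal, which proves (i). It also shows that $\pi_j=\binom lj(2y)^j$ in $A$. As $(2y)^j=\pm2^{2j-1}y$ for $j\ge1$, equation (3) gives (iii).

For $j>m$, equation (4) shows that $x_j$ lies in $\mathbb Z[\xi][x_1,\dots,x_m]$ and vanishes at $\xi=1$. So it has the form stated in (ii). By induction on $j$, equation (4) also shows that its constant term is an integral combination of the elements $\binom li(2y)^i$ with $i>m$. Now use Lemma 3.1.

Finally, the half-spin representations of $\mathrm{Spin}(2l)$ restrict to $2^{l-1-m}s$ and $2^{l-1-m}\xi s$. For $q=0$ we have $d=l-1$. For $q\ge1$, each irreducible spin representation of $G$ restricts to $2^{d-l}$ times their sum. This gives (iv). ∎

Thus $A$ is free over
$$A'=\mathbb Z[\xi][s]/(s^2-4^m-\kappa y)$$
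on a basis containing $1$. We write $u_\pm$ for the image of $u$ in $A_\pm=A/(\xi\mp1)$. For $u\in\mathbb Z[\xi]$, the integers $u_+$ and $u_-$ have the same parity.

### 3.3 Type III

Here $k=2m$ and $k+p=2l+1$. Let $z\in H$ lift a diagonal matrix with $\varepsilon=-1$ and with exactly one entry $-1$ in the block $O(k)$. Let $s$ be induced from a half-spin representation of the index two subgroup $\mathrm{Spin}(k)$. It is self-dual of dimension $2^m$, and $ys=0$.

**3.3 Proposition.** *In type III, the following hold.*

*(i) The ring $R$ is free over the polynomial ring $\mathbb Z[x_1,\dots,x_{m-1}]$ on $1,\xi,s,s^2,\dots$. Hence*
$$B:=R/(x_1,\dots,x_{m-1})=\mathbb Z[\xi][s]/(ys).$$

*(ii) For $j>m$, we have $x_j=yP_j(x_1,\dots,x_{m-1})$ for an integral polynomial $P_j$ with $P_j(0)\in2^b\mathbb Z$.*

*(iii) Embed $B$ in $\mathbb Z[s]\times\mathbb Z$ by $u\mapsto(u_+,u_-)$, where $u_+$ is the value at $\xi=1$ and $u_-$ is the value at $\xi=-1$, $s=0$. Then*
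$$x_m=\Big(s^2-4^m,\ -4^m\tbinom lm\Big),\qquad f=f'=\big(2^{d-m}(s-2^m),\ -2^d\big).$$

*Proof.* The other component of $H$ acts on highest weights of $\mathrm{Spin}(2m)$ by changing the sign of the last coordinate. So a weight $\mu_1\ge\dots\ge\mu_m\ge0$ belongs to two irreducible representations of $H$, differing by $\xi$, if $\mu_m=0$, and to a single one if $\mu_m>0$.

The monoid of these weights is free on the highest weights of $\Lambda^1\mathbb C^k,\dots,\Lambda^{m-1}\mathbb C^k$ and $s$. Induction on the lexicographic order shows that the monomials in these exterior powers, multiplied by $1,\xi,s,s^2,\dots$, form a $\mathbb Z$-basis of $R$. The class $x_j$ is $\Lambda^j\mathbb C^k$ plus a $\mathbb Z[\xi]$-combination of lower exterior powers. This proves (i).

On $\mathrm{Spin}(k)$, we have $s^2=\sum_{j\le m}4^{m-j}x_j$ and $x_j=0$ for $j>m$. This gives $(x_m)_+$. It also gives the form of $x_j$ in (ii), since the kernel of restriction to $\mathrm{Spin}(k)$ is $y\,\mathbb Z[x_1,\dots,x_{m-1}]$.

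An element of the other component acts on $\mathbb R^{2l+1}$ with one eigenvalue $1$ and $l$ pairs of eigenvalues, of which at least $l-m+1$ equal $(-1,-1)$. The computation leading to (4) therefore shows that, on this component,
$$\sum_i x_i(-T)^i(1-4T)^{l-i}$$
has degree less than $m$ in $T$. Set $x_1=\dots=x_{m-1}=0$. The coefficient of $T^m$ gives $(x_m)_-$. For $j>m$, induction shows that $(x_j)_-=-2P_j(0)$ is an integral combination of $4^{m+1}\binom lm$ and the numbers $4^i\binom li$ with $i>m$. By Lemma 3.1, these are divisible by $2^{b+1}$.

Lastly, $s$ is the only irreducible representation of $H$ that contains a half-spin representation of $\mathrm{Spin}(k)$. So the irreducible spin representations of $G$ restrict to $2^{d-m}s$. ∎

For $u\in B$ we have $u_+(0)\equiv u_-\pmod2$. The ring $A$ is $B/(x_m)$ if $m<d$, and $B$ if $m=d$. To treat both cases at once, we agree that the coefficient $v$ in an expression $uf+vx_m$ is zero if $m=d$.

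**3.4 Lemma.** *Let $u,v\in B$ satisfy $(uf+vx_m)_+=0$. Then $s+2^m$ divides $u_+$, and $u_-$ and $v_-$ are even.*

*Proof.* The hypothesis says that $2^{d-m}u_+=-(s+2^m)v_+$ in $\mathbb Z[s]$. So $s+2^m$ divides $u_+$, and $2^{d-m}$ divides $v_+$. Now evaluate at $s=0$. ∎

### 3.4 The complex order

**3.5 Proposition.** *In all three types, the order of $y$ in $K(Y)$ is divisible by $2^e$, where $e=\min(b,d)$.*

*Proof.* By Propositions 3.2 and 3.3, the sequence $x_1,\dots,x_{m'}$ is regular. The ideal $\mathfrak aA$ is generated by $f$ and a single integral multiple of $2^ey$. So Proposition 2.3 applies. It remains to show that $cy\in(f,2^ey)A$, with $c\in\mathbb Z$, implies $2^e\mid c$. In types I and II, we may replace $A$ by $A'$.

*Type I.* Consider the $\mathbb Z[\xi]$-linear map $A'\to\mathbb Z[\xi]$ with $1\mapsto1$ and $s\mapsto2^m$. It sends $f$ to $0$ and $sf$ to $2^{d-m}\kappa y$. Since $2^m\mid\kappa$, it maps the ideal $(f,2^ey)$ into $2^e\mathbb Zy$.

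*Type II.* Write
$$cy=(u+vs)f+2^ey(u'+v's),\qquad u,v\in\mathbb Z[\xi],\quad u',v'\in\mathbb Z .$$
The coefficient of $s$ gives $u_+=2^mv_+$ and $2^dv_-=-2^{e+1}v'$. The constant coefficient at $\xi=-1$ gives $c=2^{d-1}u_-+2^eu'$. If $e<d$, we are done. If $e=d$, then $v_-$ is even, and hence so are $v_+$, $u_+$ and $u_-$.

*Type III.* Write $cy=uf+vx_m+2^eu'y$ in $B$, with $u'\in\mathbb Z$. Then
$$2c=2^du_-+4^m\tbinom lm v_-+2^{e+1}u' .$$
By Lemmas 3.4 and 3.1, each term is divisible by $2^{e+1}$. ∎

## 4 Tate cohomology

We now turn to the cases in which complex K-theory does not suffice. Throughout this section, $Y$ is of type I, II or III, and we assume:
$$b>d,\qquad m\ge2,\qquad n\equiv2,3,4,5,6\pmod 8,\qquad q=0\ \text{ if } n\equiv4\pmod 8.\tag{5}$$
Thus case (Q1) occurs only in types II and III, and case (Q2) only in type I. Our aim is the following.

**4.1 Proposition.** *Under these assumptions, $2^dy\ne0$ in $KO(Y)$.*

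### 4.1 Regular sequences in Tate cohomology

**4.2 Lemma.** *The hypotheses of Theorem 2.1 hold for the sequence $x_1,\dots,x_{m'}$. Moreover, $2^{d+1}y$ is a spinor relation.*

*Proof.* We already know that the sequence is regular in $R$. By (3), (4) and Proposition 3.3(i), the ring $R$ has the following basis over $\mathbb Z[x_1,\dots,x_{m-1}]$, where $i\ge1$:
$$\begin{aligned}
&1,\ \xi,\ s^i,\ \xi s^i&&\text{in types I and II, $k$ odd},\\
&1,\ \xi,\ a^i,\ \xi a^i,\ a'^i,\ \xi a'^i&&\text{in types I and II, $k$ even},\\
&1,\ \xi,\ s^i&&\text{in type III}.
\end{aligned}$$
The duality permutes this basis. Indeed, in type III it is trivial. In types I and II we have $s^*=\xi^ls$, while $a^*$ is $\xi^la$ for even $m$ and $\xi^la'$ for odd $m$. Hence $h^+(R)$ is free over $\mathbb F_2[x_1,\dots,x_{m-1}]$ on the fixed basis elements, and $x_1,\dots,x_{m-1}$ is regular in $h^+(R)$.

In case (Q2), the number $l$ is even. If $k\not\equiv2\pmod4$, the duality is trivial, so $h^+(R)=R/2$ is free over $\mathbb F_2[x_1,\dots,x_m]$. If $k\equiv2\pmod4$, the only fixed basis elements are the real classes $1$ and $\xi$, so $W^2(H)=0$. In either situation, the last condition in (a) holds.

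The formulas for $f$ and $f'$ give
$$2^{d+1}y=\begin{cases}(-2y)f&\text{in case (Q1)},\\ (-2\xi)f+2f'&\text{in case (Q2)},\\ (-y)f+(-y)^*f^*&\text{in case (C)}.\end{cases}$$
Twice a real class is quaternionic, so these are spinor relations. Their coefficients have even rank. Since $b>d$, hypothesis (b) now follows from Propositions 3.2(ii) and 3.3(ii). ∎

### 4.2 The obstruction

The element $2^dy$ does lie in the ideal $(f,f')$ of $A$. We have to show that the coefficients cannot be chosen as in a spinor relation. For this, we restrict to the abelian subgroup $Z=\langle z,-1\rangle$ of order four.

Let
$$\theta\colon R\to R(Z)/2$$
be restriction modulo two. On $Z$, the class $x_j$ is a multiple of $(2y)^j$, so $\theta$ factors through $A$. All characters of $Z$ occur in $s$ with multiplicity divisible by $2^{m-1}$. As $m\ge2$, we have
$$\theta(s)=\theta(f)=0 .$$

Call an element of $R(Z)/2$ *hyperbolic* if all self-dual characters have coefficient zero. Since $Z$ is abelian, $W^2(Z)=0$. So $\theta(u)$ is hyperbolic for every quaternionic class $u$, and in particular for every class in the image of $1+*$. The element $\theta(y)=1+\xi$ is not hyperbolic, because $\xi(z)=-1$.

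*Proof of Proposition 4.1.* Suppose that $2^dy=0$ in $KO(Y)$, and apply Theorem 2.1. Since $2^{d+1}y$ is itself a spinor relation, the odd multiple can be removed. So, in $A$, the element $2^dy$ equals a spinor relation, up to a multiple of $ff^*$ in case (C).

In types II and III, we have $f'=f$ in $R$. The equation therefore takes the form $2^dy=uf$. Here $u$ is quaternionic in case (Q1), and $u=u_1+u_1^*+u_2f$ in case (C). In both cases, $\theta(u)$ is hyperbolic. Since $yf=-2^dy$, the element $w=u+y$ satisfies
$$wf=0\quad\text{in }A .$$
We show that $\theta(w)=0$. Then $\theta(y)=\theta(u)$ is hyperbolic, which is a contradiction.

*Type II.* As $f_-=-2^d$, we have $w_-=0$. So $w=(1+\xi)w_1$ for some $w_1$. Evaluating at $\xi=1$ gives $(w_1)_+(s-2^m)=0$. The ring $A_+$ is free over $\mathbb Z[s]/(s^2-4^m)$, so $s+2^m$ divides $(w_1)_+$. Hence it divides $w$, and $\theta(w)=0$.

*Type III.* Lift the equation to $wf+vx_m=0$ in $B$. By Lemma 3.4, the integer $w_+(0)$ is divisible by $2^m$, hence by $4$, and $v_-$ is even. The other component of the equation reads
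$$2^dw_-=-4^m\tbinom lm v_- .$$
By Lemma 3.1 and $b>d$, the right side is divisible by $2^{d+2}$. So $4\mid w_-$. Write $w\equiv w_0+w_1\xi$ modulo $s$, with $w_0,w_1\in\mathbb Z$. Then $w_0+w_1$ and $w_0-w_1$ are divisible by $4$, so $w_0$ and $w_1$ are even. Again $\theta(w)=0$.

*Type I.* Here the equation is $2^dy=uf+u'f'$. In case (Q2), $u$ and $u'$ are quaternionic. In case (C), we have $u'\equiv u^*$ modulo $f$. Put $w=u+\xi u'$. Using Proposition 3.2(iv) and cancelling $2^{d-m}$, we find
$$w(s-2^m)=2^m(1-u')y .$$
Evaluation at $\xi=1$ shows, as above, that $w=(s+2^m)w_1+yw_2$ for some $w_1,w_2\in A$. We substitute this and cancel $y$, which gives
$$\kappa w_1+(s-2^m)w_2=2^m(1-u')\quad\text{in }A_-.\tag{6}$$
In $A_-$ we have $s^2-4^m=-2\kappa$. So multiplying (6) by $s+2^m$ gives
$$\kappa\big((s+2^m)w_1-2w_2\big)=2^m(s+2^m)(1-u').\tag{7}$$

Since $m\ge2$, the integer $\kappa$ is divisible by $2^{m+1}$. Reduce (6) modulo two. Likewise, divide (7) by $2^m$ and reduce modulo two. We find that $s$ annihilates both $w_2$ and $1-u'$ in $A_-/2=A/(2,y)$. This ring is free over $\mathbb F_2[s]/(s^2)$. Hence $w_2$ and $1-u'$ lie in the ideal $(2,y,s)$ of $A$. As $y^2=-2y$, it follows that
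$$\theta(u)=\xi\,\theta(u'),\qquad \theta(u')\equiv1\pmod{1+\xi}.\tag{8}$$

By the congruence in (8), the coefficients of $1$ and $\xi$ in $\theta(u')$ are different. In case (Q2) this is impossible, because $\theta(u')$ is hyperbolic. In case (C), the equation in (8) gives $\theta(u')=\theta(u)^*=\xi\,\theta(u')^*$, which forces the two coefficients to be equal. This is again a contradiction. ∎

## 5 Translation

### 5.1 Small cases

Two lemmas take care of the assumption $m\ge2$ in (5). Put $n_0=k+p$. Since $\nu(j!)\le j-1$, we have
$$j-1+\nu\tbinom{n_0}j\ \ge\ \nu\big(n_0(n_0-1)\cdots(n_0-j+1)\big),\tag{9}$$
with equality if $j$ is a power of two. Note also that $b\le n_0-1$.

**5.1 Lemma.** *If $k\le3$ and $n\ge10$, then $b\le d$.*

*Proof.* This is clear if $n_0\le3$. Otherwise, $j=4$ gives $b\le1+\lfloor\log_2n\rfloor\le d$. ∎

**5.2 Lemma.** *If $k\ge1$, $n\le6$ and $b>d$, then $2^dy\ne0$ in $KO(Y)$.*

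*Proof.* For $n=2$ we have $Y=\mathbb RP^1$ and $d=0$.

Let $n\in\{3,4\}$, so that $d=1$. It suffices to show that $w_2(2\xi)=w_1(\xi)^2$ is non-zero. If $k\ge2$, the double cover of $Y$ is simply connected, so $H^2(\mathbb Z/2;\mathbb F_2)$ injects into $H^2(Y;\mathbb F_2)$. If $k=1$, then $2\le b\le\nu(n_0(n_0-1))$ forces $Y=X_{4,3}$. In this case, quaternion multiplication gives a section of $Y\to\mathbb RP^3$.

Let $n\in\{5,6\}$, so that $d=2$. The condition $b\ge3$ forces $k\ge2$ and $n_0\ge4$. Hence $p\le4\le k+p$. So $H$ contains a lift of a diagonal matrix with $\varepsilon=-1$ and exactly four entries $-1$. This lift has order two. Consequently, the square of $u=c_1(\xi\otimes\mathbb C)$ is a non-zero torsion element of $H^4(BH;\mathbb Z)$.

By the Serre spectral sequence of $G\to Y\to BH$, the kernel of $H^4(BH;\mathbb Z)\to H^4(Y;\mathbb Z)$ is generated by the restriction of a generator of $H^4(BG;\mathbb Z)$. This restriction has infinite order, because $H$ contains a circle. So $u^2\ne0$ on $Y$.

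The bundle $4\xi$ underlies an $SU(2)$-bundle with $c_2=u^2$, so its spin characteristic class $p_1/2=-c_2$ is non-zero. This class is stable and does not depend on the spin structure [CCV]. Hence $4y\ne0$. ∎

### 5.2 The order

*Proof of Theorem 1.1.* We begin with the upper bounds. The first vector of a frame defines a map $Y\to\mathbb RP^{n-1}$ under which the Hopf bundle pulls back to $\xi$. On $\mathbb RP^{n-1}$, the real and complex orders are $2^{\varphi(n-1)}$ and $2^d$ [Ad].

Let $U$ be the bundle of orthogonal complements of the frames. It has rank $k$, and $p\xi\oplus\mathbb R^q\oplus U$ is trivial. So
$$U=k-py,\qquad \xi U=k+(k+p)y\qquad\text{in }KO(Y).\tag{10}$$
The operation $\gamma^j$ vanishes on the reduced class of a bundle of rank less than $j$ [At]. Therefore
$$\tbinom{k+p}jy^j=\pm2^{j-1}\tbinom{k+p}jy=0\qquad\text{for } j>k.$$
Since the order of $y$ is a power of two, this gives $2^by=0$.

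We turn to the lower bounds. Suppose that $q=0$ and that either $p=1$, or $p=2$ and $n$ is even. Then $Y\to\mathbb RP^{n-1}$ has a section, given in the second case by a complex structure on $\mathbb R^n$, and the theorem follows.

If $k$ is odd and $p$ is even, consider the projection $Y(k-1,p,q+1)\to Y(k,p,q)$. It preserves $\xi$ and $n$, and by Lemma 3.1 both spaces have the same $b$. So a lower bound for the source, which is of type II, is one for the target. All other $Y$ are of type I, II or III.

Proposition 3.5 now gives the complex order in all cases. It also gives the real order if $b\le d$ or $\varphi(n-1)=d$.

It remains to show that $2^dy\ne0$ in $KO(Y)$ when $b>d$ and $n\equiv2,\dots,6\pmod 8$. By Lemmas 5.2 and 5.1, we may assume $n\ge10$ and $k\ge4$. If $n\equiv4\pmod8$ and $q\ge1$, we restrict to the submanifold $Y(k,p,q-1)$, which has the same $b$ and $d$. We then make the reductions of the preceding paragraphs, which preserve the condition $k\ge4$. Now (5) holds, and Proposition 4.1 completes the proof. ∎

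### 5.3 The tangent bundle

*Proof of Theorem 1.2.* The Lie algebra of $H$ gives rise to the bundle $\Lambda^2U$, so $TY\oplus\Lambda^2U$ is trivial. By (10), we have $\Lambda^2U=\binom k2-p(k+p)y$. The reduced tangent class is therefore $pn_0y$. By Theorem 1.1, $Y$ is stably parallelizable if and only if
$$\nu(pn_0)\ge b\qquad\text{or}\qquad\nu(pn_0)\ge\varphi(n-1).$$

The first inequality holds if $k=1$, by (9) with $j=2$. It also holds if $k=2$ and $p$ is even, by (9) with $j=4$. In all other cases, some even number lies strictly between $p$ and $n_0$. For $j>k$, the product in (9) contains this number as well as $p$ and $n_0$, so $b>\nu(pn_0)$.

For these other cases we examine the second inequality. It implies
$$\varphi(n_0-1)\le\nu(n_0)+\lfloor\log_2(n_0-1)\rfloor .$$
This fails for $n_0\ge32$, where $2^{\varphi(n_0-1)}\ge2^{n_0/2-1}>n_0^2$. It fails for $17\le n_0\le31$, where the left side is at least $8$ and the right side is at most $7$. For $n_0\le16$, it holds only if $n_0\in\{2,4,6,8,16\}$.

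The value $n_0=2$ has $k=1$, and $n_0=6$ requires $p=4$ and $k=2$. Both have already been listed. For $n_0=4$, we are left with $p=1$, and then $q=0$. For $n_0=16$, we need $p=8$ and $q=0$. For $n_0=8$ and $k\ge3$, the values $\varphi(7),\dots,\varphi(10)=3,4,5,6$ give $q=0$ for odd $p$, $q\le1$ for $p=2$, and $q\le2$ for $p=4$. This is the list in the theorem. ∎

In particular, for $X_{12,8}=Y(4,8,0)$ we have $b=7$ and $\varphi(11)=6$. So $y$ has order $64$, and the tangent class $96y$ is non-zero. For $Y(6,2,2)$ we have $b=7$ and $\varphi(9)=5$. So $y$ has order $32$, and the tangent class $16y$ is non-zero.
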